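\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\title{Saturation for every link: robust g-computation in cluster randomized trials without supplementary assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In cluster randomized trials with informative cluster sizes, Lee, Harhay and Li showed that g-computation from a generalized estimating equation (GEE) is consistent once the mean model contains cluster size and its interaction with treatment. Their theorem concerns canonical links and exchangeable working correlations. It also needs working independence, an identity link, cluster-level covariates, or a correct mean model. We remove these restrictions by rescaling the working variances, leaving the mean model and the working correlation unchanged. The resulting estimator equals theirs in the first three cases. It is model-robust for every link, every positive definite working correlation and arbitrary individual-level covariates. A two-parameter exponential tilt does the same for generalized linear mixed models, and reduces to cluster-size saturation for Gaussian outcomes. For bounded covariates without separation, we obtain central limit theorems that assume neither existence, uniqueness nor nonsingularity of a population root. We also prove that the rescaled exchangeable logistic and log-linear equations have a solution with probability tending to one. A change of this kind is necessary: with a continuous individual-level covariate, no finite set of prespecified terms makes the usual exchangeable logistic GEE robust. Both constructions extend to stepped-wedge and crossover designs.

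\medskip
\noindent\textbf{Keywords:} cluster randomized trial, informative cluster sizes, g-computation, matrix scaling, exponential tilting, model robustness
\end{abstract}

\section{Introduction}

A parallel cluster randomized trial (P-CRT) assigns whole groups of individuals to treatment or control. Its effect can be averaged over individuals (the iATE) or over clusters (the cATE). Cluster sizes are called informative when they are related to outcomes or treatment effects, and the two averages may then differ \cite{kahan}. In that case the treatment coefficient of a linear mixed model (LMM) or an exchangeable generalized estimating equation (GEE) generally estimates neither of them \cite{twoweights}.

Model-robust standardization (MRS) corrects any working model by adding a weighted residual to its predictions \cite{mrs}. Lee, Harhay and Li \cite{lhl} showed that this correction can be built into the fit. They add cluster size and a treatment $\times$ size interaction to the model and then use ordinary g-computation, a procedure they call CS-g. Their main theorem proves consistency and asymptotic normality for a canonical link and an exchangeable working correlation, under one of four supplementary assumptions:
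\begin{enumerate}
\item[(I)] the working correlation is zero;
\item[(II)] the link is the identity and the working variance is constant;
\item[(III)] all covariates are constant within clusters;
\item[(IV)] the mean model is correct.
\end{enumerate}
The same list appears in Wang et al.\ \cite{wpsl}. It excludes a routine analysis, the exchangeable logistic GEE adjusted for an individual characteristic such as age, unless the mean model happens to be right. Generalized linear mixed models (GLMMs) and multi-period designs are left as future work in \cite{lhl}. The theorem also assumes that the population estimating equation has a unique, interior and nonsingular root.

In this work we extend CS-g so that none of (I)--(IV) is needed. For a GEE, we choose the working variances so that the working covariance has prescribed row sums. For a mixed model, we tilt the likelihood by the cluster total. Both estimators use plain g-computation, and both contain CS-g as a special case. We then replace the assumptions on the population root by elementary conditions on the data distribution.

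Several ingredients are borrowed. Fitting a model so that its residual correction vanishes is the internal bias calibration of Firth and Bennett \cite{firth}, and is the basis of targeted maximum likelihood \cite{tmle}. D\'iaz and Rosenblum \cite{diaz} used exponential tilts as targeting submodels. Wang et al.\ \cite[Remark 1]{wpsl} used cluster-level weights to offset an exchangeable correlation in cases (I)--(III). The matrix scaling theorem that we apply is due to Marshall and Olkin \cite{mo}.

We begin with assumptions (Section \ref{s:ass}) and estimands (Section \ref{s:est}). We then describe the two models (Section \ref{s:mod}) and prove their robustness (Section \ref{s:rob}). Next we show that the modifications are necessary (Section \ref{s:nec}), extend them to multi-period designs (Section \ref{s:multi}), and discuss limitations (Section \ref{s:dis}). Longer proofs are in the Appendix.

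\section{Assumptions}\label{s:ass}

Cluster $i\in\{1,\dots,m\}$ has $N_i$ individuals, an $N_i\times p$ covariate matrix $X_i$, and baseline data $B_i=(N_i,X_i)$. Its assignment is $Z_i\in\{0,1\}$, its potential outcome vectors are $Y_i(0)$ and $Y_i(1)$, and we observe $Y_i=Y_i(Z_i)$. A bar denotes a within-cluster average and $\one$ is a vector of ones. We drop $i$ for a generic cluster.

\medskip
\noindent\textbf{A1.} (\emph{Super-population sampling}) The vectors $(B_i,Y_i(0),Y_i(1),Z_i)$ are independent and identically distributed. Cluster sizes are bounded and outcomes have finite second moments.

\smallskip
\noindent\textbf{A2.} (\emph{Cluster randomization}) $Z$ is independent of $(B,Y(0),Y(1))$, and $\pi_a=P(Z=a)>0$ for $a=0,1$.
\medskip

In \cite{lhl}, individuals are also assumed to be identically distributed given the cluster size. Our positive results do not use this, and our counterexamples can be taken to satisfy it.

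\section{Treatment Effect Estimands}\label{s:est}

Fix a positive function $\lambda=\lambda(N)$ and put $w=\lambda/N$. The estimand is
\[
\Delta=h(\nu),\qquad \nu=(\nu_1,\nu_0),\qquad \nu_a=\frac{E[\lambda\bar Y(a)]}{E[\lambda]},
\]
where $h$ is continuously differentiable near $\nu$ and $\nabla h(\nu)\ne0$. With $h(x,y)=x-y$, the choices $\lambda=N$ and $\lambda=1$ give the iATE and the cATE. Other choices of $h$ give marginal risk ratios and odds ratios. The dependence between $N$ and the potential outcomes is unrestricted.

\section{Rescaled and Tilted Models with g-computation}\label{s:mod}

\subsection{The rescaled GEE}

We keep the cluster-size saturated mean model of \cite{lhl},
\[
\mu_i=G(\eta_i),\qquad \eta_i=Q_i\beta,\qquad Q_i=(\one,\ Z_i\one,\ Z_iN_i\one,\ N_i\one,\ X_i),
\]
with redundant columns dropped. The inverse link $G$ acts entrywise and may be any smooth function with $G'>0$. Put $v_{ik}=G'(\eta_{ik})$ and $A_i=\diag(v_i)$. For a canonical link, $v_{ik}$ is the usual variance function.

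Let $R_i=R(Z_i,B_i;\rho)$ be any working correlation matrix that is continuous in a parameter $\rho$ and has eigenvalues bounded away from zero. Given positive working standard deviations $s_i$, the GEE is
\begin{equation}\label{e:gee}
\sum_{i=1}^m w_iQ_i^\top A_iV_i^{-1}(Y_i-\mu_i)=0,\qquad V_i=S_iR_iS_i,\quad S_i=\diag(s_i).
\end{equation}
The usual choice for a canonical link is $s_{ik}=v_{ik}^{1/2}$. The \emph{rescaled GEE} instead defines $s_i$ by
\begin{equation}\label{e:scale}
V_i\one=D_iv_i .
\end{equation}
For an exchangeable correlation we take the design effect $D_i=1+(N_i-1)\rho$. In general, $D_i$ may be any positive affine function of $N_i$ with coefficients continuous in $\rho$, including $D_i=1$. Equation \eqref{e:scale} always has exactly one solution, by the next lemma. Its signed form will be used in Section \ref{s:multi}.

\begin{Lemma}[Marshall and Olkin \cite{mo}; O'Leary \cite{ol}]\label{l:scale}
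Let $R$ be symmetric positive definite, and let the vectors $u,r$ satisfy $u_kr_k>0$ for all $k$. There is a unique positive diagonal matrix $S$ with $SRSu=r$, and it is a smooth function of $(R,u,r)$.
\end{Lemma}

Under each of (I), (II) and (III), substitution shows that $s_{ik}=v_{ik}^{1/2}$ solves \eqref{e:scale}. In these cases the rescaled GEE is therefore the GEE of \cite{lhl}. Under (IV), with the mean taken conditionally on $(Z,B)$, it remains an unbiased estimating equation for $\beta$.

For an exchangeable correlation, \eqref{e:scale} reads
\[
s_{ik}\{(1-\rho)s_{ik}+\rho s_{i+}\}=D_iv_{ik},\qquad s_{i+}=\textstyle\sum_k s_{ik}.
\]
Solving each quadratic leaves one scalar equation for $s_{i+}$. For example, $\rho=1/2$ and $v_i=(0.25,0.10)$ give working variances $(0.30,0.075)$. With a canonical link, the rescaled fit is an ordinary GEE with observation weights $w_iv_{ik}/s_{ik}^2$, applied symmetrically and updated with the fit.

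\subsection{The tilted mixed model}

Let $p(y\mid z,b;\vartheta)$ be any working likelihood for a cluster, such as a GLMM with its random effects integrated out. Write $y_+=\one^\top y$. The \emph{tilted model} has one more parameter in each arm:
\begin{equation}\label{e:tilt}
p(y\mid z,b;\vartheta,t)=\frac{p(y\mid z,b;\vartheta)\exp(t_zy_+)}{E_\vartheta[\exp(t_zY_+)\mid z,b]},\qquad t=(t_0,t_1).
\end{equation}
It is defined wherever the denominator is finite. We fit it by maximizing the log-likelihood with cluster weights $w_i$, and we let $\mu_i$ denote its marginal mean vector.

For a random-intercept LMM with variance components $\sigma^2$ and $\tau^2$, the tilt adds $t_z(\sigma^2+N\tau^2)$ to every mean and leaves the covariance unchanged. When $\tau^2>0$, tilting the basic LMM thus gives exactly the saturated LMM of \cite{lhl}. For the logistic model with random intercept $\alpha\sim N(0,\tau^2)$, the tilted model is again a logistic mixed model. Its linear predictor is $\eta_k+t_z+\alpha$, and its random intercept has density proportional to
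\[
e^{-\alpha^2/(2\tau^2)}\prod_{k=1}^N\frac{1+e^{\eta_k+\alpha+t_z}}{1+e^{\eta_k+\alpha}} .
\]
Here cluster size enters through the distribution of the random effect.

\subsection{G-computation}

Let $\theta$ collect all working parameters, and let $\mu_i(a;\theta)$ be the prediction for cluster $i$ with $Z_i$ set to $a$. For $a=0,1$, define
\[
T_a=\frac{I\{Z=a\}}{\pi_a}\lambda\bar Y,\qquad
f_{\theta,a}(Z,B)=\frac{I\{Z=a\}}{\pi_a}\lambda\bar\mu(a;\theta),\qquad
F_{\theta,a}(B)=\lambda\bar\mu(a;\theta).
\]
Stacking the two arms gives
\begin{equation}\label{e:struct}
\nu=E[T]/E[\lambda],\qquad F_\theta(B)=\textstyle\sum_zP(Z=z)f_\theta(z,B).
\end{equation}
The g-computation estimator and its variance estimator are
\begin{gather*}
\hat\Delta=h(\hat\nu),\qquad \hat\nu=\frac{\sum_iF_{\hat\theta}(B_i)}{\sum_i\lambda_i},\\
\hat{\mathcal V}=\frac1m\sum_i\left[\frac{\nabla h(\hat\nu)^\top\{T_i-f_{\hat\theta}(Z_i,B_i)+F_{\hat\theta}(B_i)-\lambda_i\hat\nu\}}{m^{-1}\sum_j\lambda_j}\right]^2 .
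\end{gather*}
The MRS estimator of \cite{mrs} replaces $F_{\hat\theta}$ in $\hat\nu$ by $F_{\hat\theta}+T-f_{\hat\theta}$. We call a fit \emph{calibrated} if
\begin{equation}\label{e:cal}
\textstyle\sum_i\{T_i-f_{\hat\theta}(Z_i,B_i)\}=0 .
\end{equation}
In a P-CRT this says that $\sum_{i:Z_i=a}w_i\one^\top(Y_i-\hat\mu_i)=0$ in both arms.

\subsection{Summary of the GEE fitting procedure}\label{s:alg}

Equation \eqref{e:scale} gives
\begin{equation}\label{e:key}
\one^\top A_iV_i^{-1}=D_i^{-1}\one^\top .
\end{equation}
Let $\Gamma$ be a primitive of $G$. By \eqref{e:key}, the components of \eqref{e:gee} that belong to cluster-level columns of $Q_i$ are partial derivatives of the concave function
\begin{equation}\label{e:concave}
\sum_i\frac{w_i}{D_i}\sum_k\{Y_{ik}\eta_{ik}-\Gamma(\eta_{ik})\}.
\end{equation}
Start from the solution of $\sum_iw_iQ_i^\top(Y_i-\mu_i)=0$ and repeat the following cycle.
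\begin{enumerate}
\item Set $\rho=\hat\rho(\beta)$ and compute the $s_i$ from \eqref{e:scale}.
\item Replace $\beta$ by $\beta+\mathcal I^{-1}\mathcal U$. Here $\mathcal U$ is the left side of \eqref{e:gee} and $\mathcal I=\sum_iw_iQ_i^\top A_iV_i^{-1}A_iQ_i$.
\item Maximize \eqref{e:concave} over the coefficients of the cluster-level columns.
\end{enumerate}
Step 2 is Fisher scoring, and step 3 is a targeting step in the sense of \cite{tmle}. The fixed points of the cycle are exactly the solutions of the rescaled GEE. Indeed, at a fixed point $\mathcal U$ vanishes in the cluster-level coordinates and $\mathcal I^{-1}\mathcal U$ vanishes in the others, so $\mathcal U^\top\mathcal I^{-1}\mathcal U=0$. The converse is immediate.

In this procedure, $\hat\rho(\beta)$ is any continuous function with values in a fixed compact set that converges in probability, uniformly on compact sets of $\beta$, to a continuous nonrandom limit. A fixed $\rho$ qualifies. Under Assumption A3 below, so does the usual exchangeable moment estimator \cite{lz} truncated to $[0,\bar\rho]$ with $\bar\rho<1$.

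\section{Robust Consistency}\label{s:rob}

We first record the standard consequences of calibration. Put $\phi_\theta=T-f_\theta+F_\theta-\lambda\nu$, and consider two conditions.
\begin{enumerate}
\item[(R1)] With probability tending to one, $\hat\theta$ exists and lies in a compact set $\Theta$. On $\Theta$ we have $\|f_\theta\|\le L$ and $\|f_\theta-f_{\theta'}\|\le L\|\theta-\theta'\|$, for a square-integrable $L=L(B)$.
\item[(R2)] $\hat\theta\xrightarrow{P}\underline\theta$ for some $\underline\theta$, and $\mathcal V=E[\{\nabla h(\nu)^\top\phi_{\underline\theta}\}^2]/E[\lambda]^2>0$.
\end{enumerate}
Apart from $\mathcal V>0$, which studentization requires, these follow from the M-estimation conditions of \cite[Lemma 1]{lhl} applied to the stacked equations for $(\nu,\theta)$. They allow a boundary limit and a singular Jacobian.

\begin{Lemma}\label{l:cal}
Assume A1 and A2, and suppose that the fit is calibrated. Then:
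\begin{enumerate}
\item[(i)] $\hat\Delta$ equals its MRS counterpart exactly;
\item[(ii)] under (R1), $m^{1/2}(\hat\Delta-\Delta)=O_P(1)$;
\item[(iii)] under (R1) and (R2),
\begin{equation}\label{e:clt}
\hat{\mathcal V}^{-1/2}m^{1/2}(\hat\Delta-\Delta)\xrightarrow{d}N(0,1).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{Theorem}\label{t:gee}
Assume A1 and A2. Let the link, the covariates, the working correlation and the estimator of $\rho$ be arbitrary. Every solution of the rescaled GEE is calibrated. Hence its g-computation estimator equals its MRS estimator in every sample. It is $m^{1/2}$-consistent for $\Delta$ under (R1), and it satisfies \eqref{e:clt} under (R1) and (R2).
\end{Theorem}

No part of the working model has to be correct. Theorem \ref{t:gee} recovers Theorem 1 of \cite{lhl}, and cases (I)--(III) of their Theorems 2 and 3, with the same point estimators. Under their regularity conditions, the sandwich estimator may be used in place of $\hat{\mathcal V}$.

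\medskip
\noindent\emph{Proof of Theorem \ref{t:gee}.} Since $D_i$ is affine in $N_i$, there is a vector $\gamma_a$, common to all clusters, with $Q_i\gamma_a=I\{Z_i=a\}D_i\one$. Multiplying \eqref{e:gee} by $\gamma_a^\top$ and using \eqref{e:key} gives
\[
0=\sum_{i:Z_i=a}w_iD_i\one^\top A_iV_i^{-1}(Y_i-\hat\mu_i)=\sum_{i:Z_i=a}w_i\one^\top(Y_i-\hat\mu_i).
\]
This is \eqref{e:cal}, so Lemma \ref{l:cal} applies. $\square$

\begin{Theorem}\label{t:tilt}
Assume A1 and A2, and let the working likelihood and the estimator $\hat\vartheta$ be arbitrary. Suppose that $\hat t$ maximizes the weighted tilted log-likelihood at $\hat\vartheta$ and is interior to its domain. Then the fit is calibrated, and conclusions (i)--(iii) of Lemma \ref{l:cal} hold.
\end{Theorem}

\noindent\emph{Proof of Theorem \ref{t:tilt}.} In the interior of the domain, the derivative of the log denominator in \eqref{e:tilt} is the tilted mean of $Y_+$. The score for $t_a$ is therefore $\sum_{i:Z_i=a}w_i\one^\top(Y_i-\mu_i)$, and it vanishes at $\hat t$. $\square$

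\subsection{Removing the regularity conditions}

Conditions (R1) and (R2) concern the behavior of a misspecified nonlinear fit, and they are hard to check. We now replace them by a condition on the data distribution.

\medskip
\noindent\textbf{A3.} (\emph{Bounded design without separation}) The covariates are bounded and $E[Q^\top Q]$ is nonsingular. The function $G$ is defined on $\mathbb R$, and every conditional mean $E[Y_k(a)\mid B]$ lies almost surely in the open interval $G(\mathbb R)$. Neither $\bar Y(0)$ nor $\bar Y(1)$ is a function of $B$.

\begin{Theorem}\label{t:exist}
Assume A1--A3, and let $\hat\rho(\beta)$ be as in Section \ref{s:alg}.
\begin{enumerate}
\item[(a)] Take any link, any working correlation and any fixed $K\ge1$. With probability tending to one, the fit obtained after $K$ cycles exists and is calibrated. Its g-computation estimator satisfies \eqref{e:clt}.
\item[(b)] Take the logit or log link and an exchangeable correlation with $\hat\rho\in[0,\bar\rho]$, where $\bar\rho<1$. Suppose that the conditional means lie in a compact subset of $G(\mathbb R)$. Then a fixed ball contains every population root $\beta$. With probability tending to one, it also contains an exact solution of the rescaled GEE with $\rho=\hat\rho(\beta)$. Any choice of such a solution gives an $m^{1/2}$-consistent estimator of $\Delta$, and \eqref{e:clt} holds if the population solution is unique.
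\item[(c)] Take binary outcomes and the tilted logistic random-intercept model, with $\vartheta=(\beta,\tau)$ in any compact set, which may include $\tau=0$. With probability tending to one, a maximum likelihood estimator exists and is calibrated. It gives an $m^{1/2}$-consistent estimator of $\Delta$, and \eqref{e:clt} holds if the population maximizer is unique. Without uniqueness, \eqref{e:clt} holds after adding $m^{-1/4}\xi^\top\vartheta$ to the average log-likelihood, where $\xi$ is a standard normal vector independent of the data.
\end{enumerate}
\end{Theorem}

Part (a) gives valid inference for every distribution satisfying A1--A3, whether or not the algorithm would converge. Part (b) is harder, because $A_iV_i^{-1}$ is not symmetric and is unbounded in $\beta$. Its proof shows that the unbounded terms are dominated by terms of a favorable sign.

\section{Necessity of the Modifications}\label{s:nec}

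One might hope to drop (I)--(IV) by adding more terms to the usual GEE or GLMM. We show that this is impossible.

Fix $\pi_1$, $\lambda$ and a set $\mathcal B$ of possible baseline values, and let outcomes be binary or counts. Call a procedure with estimating function $\psi$ \emph{robust} if the following holds under every distribution satisfying A1 and A2. At every root of $E[\psi]=0$ with nonsingular Jacobian, the population g-computation contrast equals $\nu_1-\nu_0$. This is the property asserted by the theorems of \cite{lhl}, since the parameter space there may be taken to be a small ball around the root. Our two procedures have it, by the population versions of the proofs above.

A likelihood family on an open parameter set is \emph{regular} if its mass functions are positive, twice continuously differentiable and have finite second moments, the first two Bartlett identities hold, and the information is nonsingular.

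\begin{Theorem}\label{t:nec}
In (a), (b) and (d), let $Q=Q(Z,B)$ have prespecified, linearly independent columns, including an intercept.
\begin{enumerate}
\item[(a)] Consider the usual exchangeable logistic or Poisson GEE. Let $\rho\in(0,1)$ be fixed, or let it be estimated by the average product of Pearson residuals over within-cluster pairs. Suppose that $Q$ has $d$ columns, one of which is a baseline covariate whose within-cluster range takes more than $d$ values on $\mathcal B$. Then g-computation is not robust.
\item[(b)] Consider the saturated mean model with the logit or log link and a fixed exchangeable $\rho\in(0,1)$. Suppose that $Q$ has full rank on those clusters of $\mathcal B$ whose covariates are constant. Among working variances that are smooth in $\beta$ and equal the usual ones on these clusters, only the solution of \eqref{e:scale} is robust.
\item[(c)] Let $\mathcal B$ be finite. If a regular likelihood family is robust, it contains the tilt \eqref{e:tilt} of each of its members with $(t_1,t_0)=(t/\pi_1,-t/\pi_0)$, for all small $|t|$. In particular, no regular robust family contains a Poisson model with a normal random intercept of positive variance.
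\item[(d)] If $\mathcal B$ contains a cluster of size at least three, the logistic model with a normal random intercept of unknown variance is not robust for any choice of $Q$.
\end{enumerate}
\end{Theorem}

By (a), a continuously varying individual-level covariate defeats every finite saturation of the usual GEE. By (b), the rescaling is forced if the mean model and the correlation are to be kept. Part (c) is in the spirit of the necessity of linear exponential families for pseudo-maximum likelihood \cite{gmt}. Part (d) shows that the saturated logistic GLMM studied by simulation in \cite{lhl} is not consistent in general.

\section{Extension to Multi-Period Designs}\label{s:multi}

Now let $Z=(Z_1,\dots,Z_J)\in\{0,1\}^J$ be a randomized treatment sequence with a known distribution, and put $\pi_{ja}=P(Z_j=a)$. The baseline data $B$ include the bounded cluster-period sizes $N_j\ge1$. We keep A1 and the independence in A2, and we assume $Y_{jk}=Y_{jk}(Z_j)$. This covers stepped-wedge and crossover trials without anticipation, carryover or exposure-time effects.

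Let $\mathcal J$ be the nonempty set of periods with $0<\pi_{j1}<1$. Given positive functions $\lambda_j$ of the sizes, we follow Fang et al.\ \cite{fang} and define
\[
\nu_a=\frac{E[\sum_{j\in\mathcal J}\lambda_j\bar Y_j(a)]}{E[\lambda]},\qquad\lambda=\sum_{j\in\mathcal J}\lambda_j .
\]
Let $u_a$ be the vector whose entries in period $j$ equal $u_{aj}=\lambda_jI\{Z_j=a\}/(N_j\pi_{ja})$ for $j\in\mathcal J$, and zero otherwise. Set $T_a=u_a^\top Y$ and $f_{\theta,a}=u_a^\top\mu(Z,B;\theta)$. Then \eqref{e:struct} holds with
\[
F_{\theta,a}(B)=\sum_{j\in\mathcal J}\lambda_j\sum_zP(Z=z\mid Z_j=a)\,\bar\mu_j(z,B;\theta).
\]
This is ordinary g-computation whenever the mean in period $j$ depends on $Z$ only through $Z_j$.

\begin{Theorem}\label{t:multi}
Each of the following fits, taken without cluster weights, is calibrated and satisfies conclusions (ii) and (iii) of Lemma \ref{l:cal}.
\begin{enumerate}
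\item[(a)] For the difference $\nu_1-\nu_0$: a GEE on the periods in $\mathcal J$, with any link and working correlation, whose mean model contains period effects and the treatment indicator. Its working variances are defined by $V(u_1-u_0)=Aq$, where $q_{jk}=Z_j-\pi_{j1}$.
\item[(b)] For any contrast: a likelihood tilted by $\exp(t_0T_0+t_1T_1)$, at an interior maximizer in $t$.
\item[(c)] For any contrast: an LMM with covariance $\sum_r\sigma_r^2\Sigma_r$ and known matrices $\Sigma_r$, whose fixed effects include the columns $\Sigma_ru_0$ and $\Sigma_ru_1$ for every $r$.
\end{enumerate}
\end{Theorem}

In (a), a second fit with $V(u_1+u_0)=A\one$ estimates $\nu_1+\nu_0$ by the same argument. The two fits together give every contrast. Part (c) uses the classical column-space argument for generalized least squares \cite{kruskal}. With cluster and cluster-period random intercepts, it asks for six ordinary covariates, whatever the number of periods: $u_{aj}$, $N_ju_{aj}$ and $\sum_lN_lu_{al}$, for $a=0,1$.

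\section{Discussion}\label{s:dis}

The robustness of cluster-size saturation does not depend on the link, on the level at which covariates are measured, or on exchangeability. For a GEE it comes from the row-sum identity \eqref{e:scale}. The usual working variances satisfy that identity under (I)--(III), and a unique rescaling satisfies it in every case. For a likelihood it comes from closure under tilting, which a linear size term provides in the Gaussian model.

Some limitations remain. We prove that an exact GEE solution exists only in the setting of Theorem \ref{t:exist}(b), and we do not prove that it is unique. For other links and correlations, the result that needs no regularity conditions concerns a fixed number of cycles. The multi-period results retain (R1) and (R2). Theorem \ref{t:nec}(a) concerns prespecified columns, and does not address covariates computed from the outcomes. Finally, we claim no efficiency gain over independence estimating equations, and we have not studied performance with few clusters.

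\appendix
\section{Proofs of Lemmas \ref{l:scale}--\ref{l:cal} and Theorems \ref{t:exist}--\ref{t:multi}}

We use three published facts.
\begin{enumerate}
\item[(F1)] A class of functions that is continuous in a parameter from a compact set, and has an integrable envelope, obeys the uniform law of large numbers \cite[Example 19.8]{vdv}.
\item[(F2)] Suppose that such a class has a square-integrable envelope and is Lipschitz in a Euclidean parameter, with a square-integrable constant. Then it is Donsker. For the empirical process $\mathbb G_m$, we have $\sup_\theta\|\mathbb G_m\phi_\theta\|=O_P(1)$, and $\mathbb G_m(\phi_{\hat\theta}-\phi_{\underline\theta})=o_P(1)$ whenever $\hat\theta\xrightarrow{P}\underline\theta$ \cite[Example 19.7, Lemma 19.24]{vdv}.
\item[(F3)] Suppose that concave random functions on $\mathbb R^d$ converge pointwise in probability to a function with a unique maximizer. Then their maximizers exist with probability tending to one and converge to it in probability \cite[Theorem 2.7]{nm}.
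\end{enumerate}

\subsection{Proof of Lemma \ref{l:scale}}
We recall the usual convexity argument. The vector $x=Su$ ranges over the open orthant that contains $u$, and the equation becomes $x_k(Rx)_k=u_kr_k$ for all $k$. This is the stationarity condition for
\[
\tfrac12x^\top Rx-\textstyle\sum_ku_kr_k\log|x_k| .
\]
This function has a positive definite Hessian. It tends to $+\infty$ at the boundary of the orthant and at infinity, so it has exactly one stationary point. Smoothness follows from the implicit function theorem. $\square$

\subsection{Proof of Lemma \ref{l:cal}}
Part (i) is \eqref{e:cal}. The same equation gives
\[
\hat\nu-\nu=\frac{m^{-1}\sum_i\phi_{\hat\theta,i}}{m^{-1}\sum_i\lambda_i}.
\]
By \eqref{e:struct} and the independence of $Z$ and $B$, we have $E[\phi_\theta]=0$ for every $\theta$. The numerator is therefore $m^{-1/2}\mathbb G_m\phi_{\hat\theta}$. Fact (F2) and the delta method give (ii). Under (R2) they also give $m^{1/2}(\hat\Delta-\Delta)\xrightarrow{d}N(0,\mathcal V)$.

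The term in braces in $\hat{\mathcal V}$ differs from $\phi_{\underline\theta,i}$ by at most $2L(B_i)\|\hat\theta-\underline\theta\|+\lambda_i\|\hat\nu-\nu\|$. The sample mean square of this bound is $o_P(1)$, so $\hat{\mathcal V}\xrightarrow{P}\mathcal V$. This proves (iii). $\square$

\subsection{Proof of Theorem \ref{t:exist}(a)}
Under A3, every possible limit $\underline\theta$ has $\mathcal V>0$. Indeed, conditioning on $(Z,B)$ gives
\[
E[\lambda]^2\,\mathcal V\ge\sum_a\frac{\{\partial h(\nu)/\partial\nu_a\}^2}{\pi_a}E[\lambda^2\operatorname{Var}\{\bar Y(a)\mid B\}]>0 .
\]
Bounded covariates give the bounds in (R1) on every compact set. Both remarks also apply to parts (b) and (c).

After step 3 the cluster-level components of \eqref{e:gee} vanish, so the fit is calibrated by the proof of Theorem \ref{t:gee}. It remains to show that each iterate exists with probability tending to one and has a nonrandom limit.

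The starting value and step 3 both maximize a concave function whose population version has the form
\[
\mathcal L(\gamma)=E\Big[\omega\sum_k\{\mu^*_k\eta_k-\Gamma(\eta_k)\}\Big],\qquad\eta=o+\tilde Q\gamma .
\]
Here $\mu^*=E[Y\mid Z,B]$, the weight $\omega$ is bounded and positive, the offset $o$ is bounded, and $\tilde Q$ consists of columns of $Q$. By the rank condition, $\mathcal L$ is strictly concave. Along a ray $\gamma=x\gamma_0$ with $\gamma_0\ne0$, its derivative is
\[
E\Big[\omega\sum_k(\tilde Q\gamma_0)_k\{\mu_k^*-G(o_k+x(\tilde Q\gamma_0)_k)\}\Big].
\]
Since $\mu_k^*\in G(\mathbb R)$, monotone convergence shows that this decreases to a strictly negative limit, possibly $-\infty$, as $x\to\infty$. A finite concave function that tends to $-\infty$ along every ray attains its maximum. So $\mathcal L$ has a unique maximizer.

If the parameters in $\omega$ and $o$ converge in probability, (F1) gives pointwise convergence of the averaged sample criterion. Then (F3) gives existence and convergence of its maximizer.

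Step 1 preserves convergence by the assumption on $\hat\rho$. In step 2, Lemma \ref{l:scale} shows that $V^{-1}$ is continuous in $(\beta,\rho)$ and uniformly bounded on compact sets. By (F1), $\mathcal U/m$ and $\mathcal I/m$ converge uniformly on compact sets to continuous limits, and the second limit is positive definite. Step 2 thus preserves convergence too. Induction over the $K$ cycles and Lemma \ref{l:cal} complete the proof. $\square$

\subsection{Proof of Theorem \ref{t:exist}(b)}
Choose $\delta\in(0,1/2)$ so that $\mu^*_k\in[\delta,1-\delta]$ for the logit link and $\mu_k^*\in[\delta,1/\delta]$ for the log link. Put $r=\mu^*-G(\eta)$. We first show that, for all $\eta\in\mathbb R^N$ and $\rho\in[0,\bar\rho]$,
\begin{equation}\label{e:coer}
\eta^\top AV^{-1}r\le K_1-K_2\|\eta\|_1 .
\end{equation}
The positive constants depend only on $\delta$, $\bar\rho$ and the largest cluster size.

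\medskip
\noindent\emph{Step 1: decomposition into pairs.} Let $\tilde s=Rs$, so that $\tilde s_k=(1-\rho)s_k+\rho s_+$ and $s_k\tilde s_k=Dv_k$. Then $DAV^{-1}=\diag(\tilde s)R^{-1}S^{-1}$. We have $R^{-1}\tilde s=s$, and each off-diagonal entry of $R^{-1}$ is $-\rho/\{(1-\rho)D\}$. Hence
\begin{equation}\label{e:dec}
D\,\eta^\top AV^{-1}r=\eta^\top r+\frac{\rho}{(1-\rho)D}H,\qquad H=\sum_{k,l}\frac{r_l}{s_l}\tilde s_k(\eta_l-\eta_k).
\end{equation}
For the log link, $G(\eta_l)/s_l=\tilde s_l/D$, so the contribution of $G(\eta)$ to $H$ cancels by antisymmetry. We may thus replace $r$ in $H$ by $e$, where $e=\mu^*$ for the log link and $e=r$ for the logit link. In both cases $|e_l|\le1/\delta$. Summing over unordered pairs gives $H=(1-\rho)H_1+\rho H_2$, where
\[
H_1=\sum_{\{k,l\}}(\eta_l-\eta_k)\Big(\frac{e_ls_k}{s_l}-\frac{e_ks_l}{s_k}\Big),\qquad
H_2=s_+\sum_{\{k,l\}}(\eta_l-\eta_k)\Big(\frac{e_l}{s_l}-\frac{e_k}{s_k}\Big).
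\]

\noindent\emph{Step 2: distant pairs contribute negatively.} Label a pair so that $x=s_k/s_l\ge1$. Then $1\le\tilde s_k/\tilde s_l\le x$. Both links have $|(\log G')'|\le1$, so
\begin{equation}\label{e:ratio}
x\le v_k/v_l\le x^2,\qquad x\le e^{|\eta_k-\eta_l|}.
\end{equation}
We claim that there is $C=C(\delta)$ such that $|\eta_k-\eta_l|\ge C$ implies
\begin{equation}\label{e:far}
(\eta_l-\eta_k)(e_l-e_kx^{-j})\le-\frac\delta4|\eta_l-\eta_k|,\qquad j=1,2 .
\end{equation}

For the log link, \eqref{e:ratio} gives $\eta_l<\eta_k$ and $x\ge e^{C/2}$. Then $e_l-e_kx^{-j}\ge\delta-e^{-C/2}/\delta\ge\delta/4$ for large $C$.

For the logit link, $v_l\le v_k$ means $|\eta_l|\ge|\eta_k|$. By the symmetry $(\eta,\mu^*)\mapsto(-\eta,\one-\mu^*)$ we may assume $\eta_l>0$. Then $\eta_l>\eta_k$ and $\eta_l\ge C/2$. Define $c>0$ by $G(-c)=\delta/2$. For $C\ge2c$ we have $e_l\le-\delta/2$. If $\eta_k\le-c$, then $e_k>0$ and \eqref{e:far} follows. Otherwise $|\eta_l|-|\eta_k|\ge C-2c$. Since $e^{-|\eta|}/4\le G'(\eta)\le e^{-|\eta|}$, inequality \eqref{e:ratio} gives $x\ge e^{C/2-c}/2\ge4/\delta$ for large $C$. As $|e_k|\le1$, this again gives \eqref{e:far}.

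\medskip
\noindent\emph{Step 3: $H$ is bounded above.} A pair contributes $x(\eta_l-\eta_k)(e_l-e_kx^{-2})$ to $H_1$ and $(s_+/s_l)(\eta_l-\eta_k)(e_l-e_kx^{-1})$ to $H_2$. By \eqref{e:far}, both are negative if $|\eta_k-\eta_l|\ge C$. Every other pair contributes at most $2Ce^C/\delta$ to $H_1$ and at most $2Cs_+/(\delta s_{\min})$ to $H_2$. In particular, $H_1\le N^2Ce^C/\delta$.

Let $W=\max_k\eta_k-\min_k\eta_k$ and $C'=4N^2C/\delta^2$. The function $G'$ is monotone or unimodal, so $s_{\min}$ is attained at the largest or the smallest $\eta_k$. If $W\ge C'$, applying \eqref{e:far} to this extreme pair gives
\[
H_2\le\frac{s_+}{s_{\min}}\Big(\frac{N^2C}{\delta}-\frac{\delta W}{4}\Big)\le0 .
\]
If $W<C'$, then $s_+/s_{\min}\le Ne^{C'}$ by \eqref{e:ratio}, so $H_2\le N^3Ce^{C'}/\delta$. Thus $H$ is bounded above. Also, $\eta_kr_k+\delta|\eta_k|/2$ is bounded above for both links, and $1\le D\le N$. Substituting in \eqref{e:dec} proves \eqref{e:coer}.

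\medskip
\noindent\emph{Step 4: existence of a solution.} Let $\Psi_m(\beta,\rho)$ be the left side of \eqref{e:gee} divided by $m$, and let $\Psi$ be its expectation. By A3, $\beta\mapsto E[w\|Q\beta\|_1]$ is a norm. So \eqref{e:coer} gives a radius $r_0$ such that $\beta^\top\Psi(\beta,\rho)\le-1$ whenever $\|\beta\|\ge r_0$ and $\rho\in[0,\bar\rho]$. All population roots lie inside this ball. By (F1), with probability tending to one, $\beta^\top\Psi_m(\beta,\rho)<0$ for all $\|\beta\|=r_0$ and all such $\rho$.

Let $\Pi$ be the projection onto the ball. By Brouwer's theorem, the continuous map
\[
(\beta,\rho)\mapsto\big(\Pi\{\beta+\Psi_m(\beta,\rho)\},\ \hat\rho(\beta)\big)
\]
has a fixed point. At that point, either $\Psi_m=0$, or $\|\beta\|=r_0$ and $\Psi_m$ is a positive multiple of $\beta$. The second case has been excluded, so a solution exists. Theorem \ref{t:gee} gives $m^{1/2}$-consistency. If the population solution is unique, uniform convergence and compactness give (R2), and hence \eqref{e:clt}. $\square$

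\subsection{Proof of Theorem \ref{t:exist}(c)}
Write the random intercept as $\tau$ times a standard normal variable. The probabilities $p(y\mid z,b;\vartheta)$ are then smooth in $(\eta,\tau)$. On the sets considered, they are bounded away from zero and have bounded derivatives. Hence the tilted mean $\bar\mu$ tends to $1$ as $t_a\to\infty$ and to $0$ as $t_a\to-\infty$, uniformly in $(\vartheta,b)$.

The score for $t_a$ is $\sum_{i:Z_i=a}\lambda_i(\bar Y_i-\bar\mu_i)$, and $0<\nu_a<1$. So there is a fixed $t_*$ such that, with probability tending to one, this score is negative for $t_a\ge t_*$ and positive for $t_a\le-t_*$, for all $\vartheta$. A maximizer therefore exists, and every maximizer has $|\hat t_a|<t_*$. Theorem \ref{t:tilt} gives calibration and $m^{1/2}$-consistency. The added term does not involve $t$, so the same holds when it is present.

By (F2), the average log-likelihood is within $O_P(m^{-1/2})$ of its continuous limit $\mathcal L$, uniformly on this compact set. If $\mathcal L$ has a unique maximizer, (R2) follows.

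In general, let $\mathcal M$ be the compact set of $\vartheta$-components of the maximizers of $\mathcal L$. The function $\xi\mapsto\max_{\vartheta\in\mathcal M}\xi^\top\vartheta$ is convex, so it is differentiable almost everywhere. Every maximizing $\vartheta$ is a subgradient. For almost every $\xi$ there is thus exactly one, say $\vartheta_\xi$. Strict concavity of $\mathcal L$ in $t$ determines a unique accompanying $t_\xi$.

Condition on such a $\xi$. Comparing the perturbed criterion at $\hat\theta$ and at $(\vartheta_\xi,t_\xi)$ gives
\[
\mathcal L(\hat\theta)-\max\mathcal L+m^{-1/4}\xi^\top(\hat\vartheta-\vartheta_\xi)\ge-O_P(m^{-1/2}).
\]
It follows that $\mathcal L(\hat\theta)\xrightarrow{P}\max\mathcal L$ and $\xi^\top\hat\vartheta\ge\xi^\top\vartheta_\xi-o_P(1)$. By compactness, $\hat\theta\xrightarrow{P}(\vartheta_\xi,t_\xi)$. So \eqref{e:clt} holds conditionally on $\xi$, and then unconditionally by dominated convergence. $\square$

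\subsection{Proof of Theorem \ref{t:nec}}
Put $\kappa(z)=z/\pi_1-(1-z)/\pi_0$, so that $\nu_1-\nu_0=E[\kappa(Z)wY_+]/E[\lambda]$.

\begin{Lemma}\label{l:span}
Let $P_0$ satisfy A1 and A2, have finitely many baseline values, and give every outcome vector positive conditional probability. Let $\theta$ be a nonsingular root of $E_0[\psi]=0$. If the procedure is robust, there is a vector $c$ such that, for every $(z,b)$ in the support,
\[
\kappa(z)w\,y_+-c^\top\psi(y,z,b;\theta)\quad\text{does not depend on }y .
\]
\end{Lemma}

\noindent\emph{Proof.} Consider the vector space of finitely supported signed measures $\zeta$ on the support of $P_0$ that give total mass zero to each $(z,b)$. Suppose that $\int\psi\,d\zeta=0$. For small $\epsilon$, the measure $P_0+\epsilon\zeta$ is a distribution of $(Y,Z,B)$ with the same law of $(Z,B)$, and $\theta$ is still a nonsingular root. It arises under A1 and A2: draw each $Y(a)$ given $B$ from its arm-$a$ conditional law, independently of $Z$. For a procedure that treats individuals symmetrically, a random relabeling also makes individuals identically distributed.

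The g-computation contrast depends only on $\theta$ and the law of $B$, so it is unchanged. Robustness then forces $\int\kappa wy_+\,d\zeta=0$. A linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. Taking $\zeta$ to be a difference of two point masses gives the result. $\square$

\medskip
\noindent\emph{Part (a).} Choose a finite baseline support on which $Q$ has full rank, and which includes $d+1$ clusters where the covariate $x$ has distinct ranges $W_1,\dots,W_{d+1}$. Given any $\beta$, let $P_0$ have Bernoulli or Poisson margins with means $G(Q\beta)$. Join the margins by an equal mixture of the independent and comonotone couplings.

Every pairwise correlation then lies in $(0,1/2]$, and so does the population moment estimate of $\rho$. The mean is correct, so $\beta$ solves the population GEE for every $\rho$. The joint Jacobian is therefore block triangular, and its diagonal blocks are nonsingular.

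Apply Lemma \ref{l:span}. Only the equation for $\rho$, if present, contains products $y_ky_l$, so its coefficient is zero. Comparing the linear terms gives
\begin{equation}\label{e:span}
Qc=\kappa(z)A^{-1}V\one .
\end{equation}
For the usual working variances, the $k$th entry of $A^{-1}V\one$ is $1-\rho+\rho n_k$, where $n_k=\sum_l(v_l/v_k)^{1/2}$. We have $\rho\ne0$, and $Q$ has an intercept. So, for every $\beta$, the $n_k$ in the treated arm form a vector in the column space of the stacked treated design.

Now take $\eta_k=-t(x_k+x_0)$, with $x_0$ chosen so that $x_k+x_0>0$ on the support. As $t\to\infty$, both links give $v_k\sim e^{\eta_k}$. At an individual with the largest $x_k$ in cluster $j$, the value $n_k$ is thus asymptotic to a positive multiple of $e^{tW_j/2}$. These $d+1$ functions of $t$ have distinct growth rates, so they are linearly independent. But the corresponding $d+1$ rows of $Q$ satisfy a nontrivial linear relation that does not depend on $t$. This is a contradiction.

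\medskip
\noindent\emph{Part (b).} Fix $\beta$ and $b\in\mathcal B$. Take $P_0$ as above, supported on $b$ and on finitely many constant-covariate clusters that give $Q$ full rank. Equation \eqref{e:span} holds for any robust choice of working variances.

Saturation provides $c^*$ with $Qc^*=\kappa(z)D\one$ in all clusters. On the constant-covariate clusters, the right side of \eqref{e:span} equals $\kappa(z)D\one$, so $c=c^*$. Hence $V\one=Dv$ at $b$ as well. Lemma \ref{l:scale} gives uniqueness.

\medskip
\noindent\emph{Part (c).} Each $\theta$ is a nonsingular root under the distribution that it generates. Put $\ell_{y,z,b}(\theta)=\log\{p(y\mid z,b;\theta)/p(0\mid z,b;\theta)\}$. Lemma \ref{l:span} gives $c(\theta)$ with
\[
c(\theta)^\top\nabla\ell_{y,z,b}(\theta)=\kappa(z)y_+\quad\text{for all }(y,z,b).
\]
Fix $\theta_0$. The information is nonsingular, so finitely many of these gradients form a basis at $\theta_0$, and hence near it. Thus $c(\theta)$ is continuous near $\theta_0$.

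By Peano's theorem, $\dot\theta=c(\theta)$ has a solution with $\theta(0)=\theta_0$ for small $|t|$. Along it, $\ell_{y,z,b}(\theta(t))=\ell_{y,z,b}(\theta_0)+t\kappa(z)y_+$, which is the stated tilt. In particular, $E_{\theta_0}[e^{tY_+}\mid z,b]<\infty$ for small $t>0$. For the Poisson model with a normal random intercept, however,
\[
E[e^{tY_+}\mid z,b]=E\exp\Big\{(e^t-1)e^\alpha\sum_ke^{\eta_k}\Big\}=\infty\qquad(t>0).
\]

\noindent\emph{Part (d).} Take a finite support on which $Q$ has full rank and which includes a cluster with $N\ge3$. The log-likelihood of a cluster is $y^\top\eta+\Lambda(y_+)$, where
\[
\Lambda(n)=\log E\Big[e^{n\alpha}\prod_k(1+e^{\eta_k+\alpha})^{-1}\Big].
\]
The scores for the intercept and for $\tau^2$ at $y_+=n$ are $U_1(n)=n+\one^\top\nabla_\eta\Lambda(n)$ and $U_2(n)=\partial\Lambda(n)/\partial\tau^2$. Since $U_1(n)=n-E[\sum_kG(\eta_k+\alpha)\mid Y_+=n]$, we have $U_1(0)<0<U_1(N)$.

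Suppose that, in some cluster, the score in a direction $(c_\beta,c_\tau)$ is an affine function of $y_+$. Comparing the outcome vectors with $y_+=1$ shows that $Qc_\beta=c_0\one$ there, for a scalar $c_0$. That score is then $c_0U_1+c_\tau U_2$.

Consider the treated cluster with $N\ge3$. Fix $\tau>0$ and let the intercept tend to $-\infty$, so that $\varepsilon=\sum_ke^{\eta_k}\to0$. Normal exponential moments are finite, so $\Lambda(n)$ is smooth in $(\varepsilon,\tau^2)$ up to $\varepsilon=0$. Its expansion is $\Lambda(n)=n^2\tau^2/2-\varepsilon e^{(n+1/2)\tau^2}+O(\varepsilon^2)$. Consequently
\[
U_1(n)=n-\varepsilon e^{(n+1/2)\tau^2}+O(\varepsilon^2),\qquad U_2(n)=n^2/2+O(\varepsilon).
\]
The $2\times2$ matrix of second forward differences of $(U_1,U_2)$ at $n=0,1$ has determinant
\[
\varepsilon e^{\tau^2/2}(e^{\tau^2}-1)^3+O(\varepsilon^2).
\]
Fix an intercept for which this is nonzero. In this cluster, $c_0U_1+c_\tau U_2$ is then affine only if $c_0=c_\tau=0$.

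The information at this parameter is nonsingular. Indeed, a direction whose score vanishes identically has $c_\tau=0$. It then has $c_0=0$ in every cluster, because $U_1$ is not constant, and so $c_\beta=0$. If the procedure were robust, Lemma \ref{l:span} would apply to the model's own distribution. It would give a score that is affine in $y_+$ with slope $\kappa(1)\ne0$ in the cluster above, which is impossible. $\square$

\subsection{Proof of Theorem \ref{t:multi}}
Parts (ii) and (iii) of Lemma \ref{l:cal} use only independent sampling, the moment bounds, equations \eqref{e:struct} and \eqref{e:cal}, and the independence of $Z$ and $B$. They hold for $T$ of any dimension. It therefore suffices to verify \eqref{e:cal}.

In (a), take the scalar $T=T_1-T_0$. The entries of $u_1-u_0$ are $\lambda_j(Z_j-\pi_{j1})/(N_j\pi_{j1}\pi_{j0})$. They are nonzero and have the same signs as those of $Aq$. Lemma \ref{l:scale} thus gives unique working variances, and $q^\top AV^{-1}=(u_1-u_0)^\top$. The vector $q$ is a fixed linear combination of the treatment and period columns. The same combination of the estimating equations is $\sum_i(u_{i1}-u_{i0})^\top(Y_i-\hat\mu_i)=0$.

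In (b), the score for $t_a$ is $\sum_iu_{ia}^\top(Y_i-\mu_i)$, and it vanishes at the maximizer.

In (c), put $\hat\Sigma_i=\sum_r\hat\sigma_r^2\Sigma_{ir}$. The vector $\hat\Sigma_iu_{ia}$ is a linear combination of the columns, with coefficients common to all clusters. The generalized least squares equations then give
\[
0=\sum_i(\hat\Sigma_iu_{ia})^\top\hat\Sigma_i^{-1}(Y_i-\hat\mu_i)=\sum_iu_{ia}^\top(Y_i-\hat\mu_i).\qquad\square
\]

\end{document}
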